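\documentclass[twocolumn,preprintnumbers,prl,nofootinbib,floatfix]{revtex4}

\usepackage{amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\pagestyle{plain}

\title{Submarine neutrino communication at kilobit rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that a muon storage ring can send
  $6\,\mathrm{kbit}/\mathrm{s}$ to a submerged submarine
  $10\,000\,\mathrm{km}$ away. We use the same muon beam power and the
  same hull mounted detector for which the current benchmark is
  $12\,\mathrm{bit}/\mathrm{s}$. If the position of the vessel is
  known only to within $1\,\mathrm{km}$, the rate is
  $790\,\mathrm{bit}/\mathrm{s}$. The gain comes from storing fewer
  muons at $1.5\,\mathrm{TeV}$, in a correspondingly larger ring, and
  from writing the message into the bunch pattern. We also derive an
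  upper bound on the capacity which accounts for the muon lifetime.
  Our rates lie within a factor of $1.5-2.3$ of this bound, and the
  bound gives the two leading terms of the capacity at low flux
  exactly.
\end{abstract}
\maketitle

Neutrino beams have been discussed as carriers of information for half
a century, both on earth~\cite{Saenz} and between
stars~\cite{Learned}, and a link of $0.1\,\mathrm{bit}/\mathrm{s}$
over $1\,\mathrm{km}$ has been operated~\cite{Stancil}.
Huber~\cite{Huber} found that a $150\,\mathrm{GeV}$ muon storage ring
can reach a submerged submarine with
$1-100\,\mathrm{bit}/\mathrm{s}$, and a recent study by Lau and
Hauser~\cite{Lau} arrives at the same range\footnote{Other link
  budgets for transmission through the earth, and flavor modulation,
  are discussed in references~\cite{Hallsjo,Koranga}.}. In this letter
we raise the achievable rate to several $\mathrm{kbit}/\mathrm{s}$
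without raising the beam power, and we determine how much more any
code could extract from the same beam.

Our point of comparison is the benchmark common to
references~\cite{Huber,Lau}. It has $N_\mu=10^{14}\,\mathrm{s}^{-1}$
useful muon decays at $E_0=150\,\mathrm{GeV}$, that is
$N_\mu E_0=2.4\,\mathrm{MW}$. The receiver is a hull covered with muon
counters, of area $A_\mu=10^3\,\mathrm{m}^2$, at a distance
$L=10\,000\,\mathrm{km}$. It counts $S=2.2$ muons per second, and
pulse position modulation with $2^{14}$ slots per second yields
$6.61\,S^{0.74}\simeq12\,\mathrm{bit}/\mathrm{s}$. Both references
note that $S\propto N_\mu E_0^4$, and reference~\cite{Lau} remarks
that a muon collider would be a better source. Three effects prevent
us from reading off a data rate from this scaling. The muon range
ceases to grow linearly with energy. The beam spot becomes smaller
than the uncertainty of the position of the vessel. Finally, a
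$1.5\,\mathrm{TeV}$ muon lives for $31\,\mathrm{ms}$, or 500 of the
above slots, so the sender does not control when a neutrino is
emitted. We treat these in turn.

We take $E_0=1.5\,\mathrm{TeV}$ and $N_\mu=10^{13}\,\mathrm{s}^{-1}$,
shared equally between the two charges, so that $N_\mu E_0$ is
unchanged. For comparison, the $3\,\mathrm{TeV}$ muon collider is
designed to store $2.2\cdot10^{13}$ muons per second at this
energy~\cite{MuCol}. The decay kinematics is standard~\cite{Geer}. An
unpolarized muon at rest emits its muon neutrino isotropically, and
$x=2E_\nu^*/m_\mu$ has the density $2x^2(3-2x)$. In the laboratory
$E_\nu=xvE_0$, where $v=(1+\cos\theta^*)/2$ is uniform on $[0,1]$. The
neutrino arrives at a distance $d$ from the beam axis given by
\beq
v=\frac{1}{1+d^2/d_0^2}\,,\qquad d_0=\frac{L\,m_\mu}{E_0}=704\,\mathrm{m}\,.
\eeq
The neutrino flux is therefore $N_\mu v^2/(\pi d_0^2)$. We average the
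cross section of reference~\cite{Huber} over neutrinos and
anti-neutrinos, which gives $d\sigma/dz=\bar\sigma E_\nu(1+z^2)$ with
$z=E_\mu/E_\nu$ and
$\bar\sigma=3.88\cdot10^{-43}\,\mathrm{m}^2\,\mathrm{GeV}^{-1}$. The
mean muon range in meters of water equivalent (mwe), including
stochastic losses, is $R(E)=(E_c/a)\ln(1+E/E_c)$ with
$a=0.268\,\mathrm{GeV}/\mathrm{mwe}$ and
$E_c=570\,\mathrm{GeV}$~\cite{MMC}. With $n_N=6.02\cdot10^{29}$
nucleons per $\mathrm{m}^2$ and mwe, and an efficiency $\eta$, the
muon rate is
\beq
\label{eq:rate}
S(d)=\frac{\eta N_\mu A_\mu n_N\bar\sigma\,v^2}{\pi d_0^2}
\Big\langle E_\nu\!\int_0^1\!dz\,(1+z^2)\,R(zE_\nu)\Big\rangle_x .
\eeq

This can be bounded in closed form. From $\ln(1+y)\geq2y/(2+y)$ we
have $R(E)\geq(E/a)/(1+E/2E_c)$. We then need the average of the
convex function $1/(1+xzvE_0/2E_c)$ of $xz$ with the weight
$x^2z(1+z^2)$. Since $\langle x^2\rangle=8/15$ and
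$\langle x^3\rangle=3/7$, the total weight is $2/5$ and the weighted
mean of $xz$ is $4/7$. Jensen's inequality and $v\leq1$ give
\beq
\label{eq:s0}
S(d)\geq S_0\,v^4\,,\quad
S_0=\frac{2\,\eta N_\mu A_\mu n_N\bar\sigma E_0^2}
{5\pi d_0^2\,a\,(1+2E_0/7E_c)}\,,
\eeq
and for our parameters $S_0=2870\,\eta\,\mathrm{s}^{-1}$.

We estimate $\eta$ as follows. Between $0.1$ and $1.5\,\mathrm{TeV}$
the next-to-leading order cross sections~\cite{CSMS}, summed over
neutrinos and anti-neutrinos, fall short of our linear form by less
than 8\%. The proton excess of water costs 2\%. We require
$10\,\mathrm{GeV}$ at the hull, which removes $37\,\mathrm{m}$ from a
mean range of about $900\,\mathrm{m}$, or up to 5\%. The chord stays
in the mantle and holds less than $3.4\cdot10^{33}$ nucleons per
$\mathrm{cm}^2$, so that a total cross section of at most
$12\,\mathrm{pb}$ absorbs 4\%. A normalized emittance of
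$25\,\mu\mathrm{m}$~\cite{MuCol} and a beta function of
$100\,\mathrm{m}$ lower the peak of $v^4$ by 3\%. Oscillations and a
$10^\circ$ cut on the muon direction remove less than 1\%. The product
of these factors is $0.79$. We use $\eta=0.75$ and thus
$S_0=2150\,\mathrm{s}^{-1}$.\footnote{For the $150\,\mathrm{GeV}$
  benchmark equation~\ref{eq:s0} gives $4.7\,\eta\,\mathrm{s}^{-1}$
  instead of $2.2\,\mathrm{s}^{-1}$. The rate integral of
  references~\cite{Huber,Lau} contains an overall factor $1/2$ for
  which we find no counterpart. Halving our muon rates would change
  our two main results to $3.9\,\mathrm{kbit}/\mathrm{s}$ and
  $440\,\mathrm{bit}/\mathrm{s}$.}

Next, suppose the sender knows only that the vessel is within a
transverse distance $r$ of some point. Reference~\cite{Huber} requires
this knowledge to $1-5\,\mathrm{km}$. At $d=1\,\mathrm{km}$ we have
$v^4=0.012$, and most of the gain would be lost. We therefore spread
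the muon directions along the decay straight, so that the beam axis
covers a disk of radius $r_s>r$ uniformly. The angles needed are below
$0.6\,\mathrm{mrad}$, or $3\,\mathrm{T\,m}$ of bending, and could be
supplied by a static, tapered helical wiggler. The integral of $v^4$
over a disk of radius $s$ about the vessel is $\pi d_0^2G(s)/3$, with
$G(s)=1-(1+s^2/d_0^2)^{-3}$. A circle of radius $s$ about the vessel
lies entirely within the illuminated disk if $s\leq r_s-r$, and its
inward half does so if $s^2\leq r_s^2-r^2$. Hence, at every allowed
position,
\beq
\label{eq:spread}
S\geq\frac{S_0\,d_0^2}{6\,r_s^2}
\left[G(r_s-r)+G\Big(\sqrt{r_s^2-r^2}\Big)\right]\,.
\eeq
For $r=1\,\mathrm{km}$ and $r_s=1.35\,\mathrm{km}$ this is
$139\,\mathrm{s}^{-1}$. For $r=5\,\mathrm{km}$ and
$r_s=5.7\,\mathrm{km}$ it is $10.2\,\mathrm{s}^{-1}$. A receiver which
sees more muons can discard the excess at random, so one code serves
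the whole region.

How can a source which glows for $31\,\mathrm{ms}$ be modulated at
kilobit rates? A stored muon decays on a random turn, but it stays in
its radio frequency bucket. The neutrinos from one passage of a bunch
through the straight travel with the bunch and arrive as a single
flash. The arrival time, taken modulo the revolution period, thus
reveals the bucket. Let there be $h$ buckets with spacing $\Delta$,
and let the dilated lifetime $\tau$ last $n$ turns, so that
$\tau=nh\Delta$. We use $\Delta=5\,\mathrm{ns}$, corresponding to the
$201\,\mathrm{MHz}$ of neutrino factory designs~\cite{IDS}, and
$n=1000$, corresponding to a mean bending field of $3.4\,\mathrm{T}$
at any energy. By a bunch we mean a pair of counter-rotating $\mu^+$
and $\mu^-$ bunches, timed to flash together. The relevant measure of
the flux is the number of muons detected per bucket and lifetime,
\beq
\rho=S\tau/h=S\,n\,\Delta\,.
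\eeq

The detected muon lags behind the flash, since it moves at an angle
$\theta$ to the beam. Here $1-\cos\theta=m_Nx_B(1-z)/E_\mu$, where
$m_N$ is the nucleon mass and $x_B$ is the Bjorken variable. Its path
to the hull is $\xi R\leq\xi E_\mu/a$, with $\xi$ uniform on $[0,1]$.
The energy cancels, and the lag is at most
$11.7\,\mathrm{ns}\cdot\xi\,x_B\,(1-z)$. The density of $z$ in
equation~\ref{eq:rate} is increasing, so
$\langle(1-z)^4\rangle\leq1/5$. For $x_B$ we take the density
$4(1-x_B)^3$, for which $\langle x_B^4\rangle=1/70$. By Markov's
inequality the lag exceeds $4\,\mathrm{ns}$ with a probability below
$(11.7/4)^4/(5\cdot5\cdot70)=4.2\%$. The remaining nanosecond
accommodates multiple scattering, which adds about
$0.15\,\mathrm{ns}$, and a combined bunch length and counter
resolution which we take to be $0.3\,\mathrm{ns}$. We therefore allow
5\% of all muons to be assigned to a wrong bucket. For the cosmic ray
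background we adopt $B\leq2\cdot10^{-3}\,\mathrm{s}^{-1}$ from
reference~\cite{Huber}. These two figures and $\eta$ are physical
estimates. The bounds on the capacity, $C$, which we now derive from
them involve no further approximation.

The transmitter works in cycles of length $u\tau$. At the start of a
cycle each bucket is filled with probability $p$, as dictated by the
code, and at its end the surviving muons are dumped. One bucket during
one cycle is a cell, and there are $K=h/(u\tau)=1/(un\Delta)$ cells
per second. The beam power, including the dumped part, fixes the
weight $w=S/(pK)$ of a bunch, by which we mean the average number of
counts it would give if left to decay. The receiver notes for each
cell whether it has seen any muon. A filled cell fires with a
probability of at least
\beq
\epsilon=1-\exp\left[-0.95\,w\,(1-e^{-u})\right]\,.
\eeq
An empty cell receives on average at most
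$[0.05\,(1-e^{-u})\,S+B]/K$ stray counts. We choose $u=2.5$, so that
$K=8\cdot10^4\,\mathrm{s}^{-1}$. For $S\geq0.5\,\mathrm{s}^{-1}$ an
empty cell then fires with a probability of at most
$\alpha=0.05\,S/K$. We interleave independent code words, such that
the symbols of any one of them lie in different cycles. Each code word
then sees a memoryless binary channel, which can be degraded to the
one with firing probabilities exactly $\epsilon$ and $\alpha$. By the
coding theorem~\cite{Cover}, $C\geq C_-$, where
\beq
\label{eq:lower}
\frac{C_-}{K}=H\big(p\epsilon+(1-p)\alpha\big)-pH(\epsilon)-(1-p)H(\alpha)
\eeq
and $H$ is the binary entropy in bits. We set $w=1/2$, so that
$\epsilon=0.353$. For $p\ll1$ equation~\ref{eq:lower} becomes
$C_-\simeq S\,[0.707\log_2(K/S)-0.77]$. We obtain
$6.2\,\mathrm{kbit}/\mathrm{s}$ on the beam axis,
$790\,\mathrm{bit}/\mathrm{s}$ for $r=1\,\mathrm{km}$ and
$85\,\mathrm{bit}/\mathrm{s}$ for $r=5\,\mathrm{km}$. The first of
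these also exceeds what the earlier modulation would give at the same
muon rate. The fit of reference~\cite{Huber} extrapolates to
$1.9\,\mathrm{kbit}/\mathrm{s}$, and the more optimistic estimate in
equation~18 of reference~\cite{Lau} to
$4.0\,\mathrm{kbit}/\mathrm{s}$.

The ring is refilled 13 times per second, which is close to the
repetition rate of some collider designs~\cite{MAP}. As in earlier
work, we assume that the injector can divide its current among pulses
at chosen times. Our choice of $w$ calls for $2S$ bunches per second.
If only 50 are available, equation~\ref{eq:lower} with
$pK=50\,\mathrm{s}^{-1}$ and $S=139\,\mathrm{s}^{-1}$ still gives
$500\,\mathrm{bit}/\mathrm{s}$ for $r=1\,\mathrm{km}$. The receiver
does not need to know its distance from the ring to within a bucket.
The signal muons cluster on a comb of period $\Delta$, whose phase is
thus measured $S$ times per second, whereas a velocity error of
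$0.1\,\mathrm{m}/\mathrm{s}$ shifts it by only $0.3\,\mathrm{ns}$ per
second. The remaining offset is a whole number of buckets, and the
decoder can try all values. This multiplies the union bound on the
error probability by a constant and costs no rate.

Could a better code do much more? Let the sender inject bunches of
arbitrary weights $w_j$ at arbitrary times $t_j$ into any buckets,
with $\sum_jw_j\leq ST$ on average for a message of duration $T$. We
also allow each bunch to be dumped or dimmed at will. In units where
$\tau=1$, the counts from one bucket form a Poisson process with
intensity
\beq
\lambda(t)=\sum_jw_j\,g_j(t)\,,\qquad 0\leq g_j(t)\leq e^{-(t-t_j)}\,,
\eeq
where the sum runs over the bunches in that bucket and $g_j=0$ before
$t_j$. The receiver records arrival times. Rounding to whole turns,
wrong bucket assignments and background can only reduce the
information, so we omit them. We will show that, for $\rho\leq0.02$,
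\beq
\label{eq:upper}
C\leq C_+=S\,\log_2\frac{3.3}{\rho\,\ell}\,,\qquad \ell=\ln\frac{1}{5\rho}\,.
\eeq
The closest earlier results are those of Rose and Mian~\cite{Rose},
who bound the information per particle by $\ln(1/\rho+4)$ when
identical particles suffer exponential delays and none are lost, and
of Wang and Wornell~\cite{Wang}, who find a double logarithmic
correction for the Poisson channel without memory. Our channel has
both the delays and the Poisson statistics, and also admits dimming.

We use the standard duality bound, see {\it e.g.}~\cite{Lapidoth}: the
mutual information, $I$, is at most the average relative entropy of
the output, given the input, with respect to any fixed reference
distribution. Let $q=5\rho$ and cut the time axis of each bucket into
bins of length 5, which makes $ST/q$ bins in all. In our reference the
bins are independent. A bin is empty with probability $1/(1+q)$ and
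holds $k\geq1$ uniformly distributed counts with probability
$2^{-k}q/(1+q)$. For a given input, consider a bin with
$\Lambda=\int\lambda\,dt$ and write $y=1-e^{-\Lambda}$. Its relative
entropy, in nats, is
\beq
\label{eq:bin}
\ln(1+q)+\big[y\ell+\Lambda\ln2-H_\Lambda\big]
+\int\!dt\,\lambda\ln\frac{5\lambda}{\Lambda}\,,
\eeq
where $H_\Lambda$ is the entropy of a Poisson variable with mean
$\Lambda$. This entropy is at least that of the alternative between no
count and some count, $H_\Lambda\geq-y\ln y+\Lambda(1-y)$. The square
bracket is thus at most $y(\ell+\ln y)+\Lambda(\ln2-1+y)$.

We claim that this is at most $\Lambda F$, with
$F=\ell-\ln\ell+2\ln2-1$. If $\ell+\ln y<0$, the claim follows from
$F>\ln2$. Otherwise we use $y\leq\Lambda(1-y/2)$ and find that the
coefficient of $\Lambda$ is at most
\[
\ell+\Big(\ln y-\frac{y\ell}{2}\Big)+y\Big(1-\frac{\ln y}{2}\Big)+\ln2-1\,.
\]
The second term has the maximum $\ln(2/\ell)-1$, and the third
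increases to 1 at $y=1$, which proves the claim.
Expression~\ref{eq:bin} is therefore at most
$q+\int dt\,\lambda\ln(D\lambda/\Lambda)$, where
$D=5e^F=4/(e\rho\ell)$. For $\rho\leq0.02$ we have $1/D<0.032$.

We now sum over the bins and separate the bunches by means of the
log-sum inequality~\cite{Cover}. If $\Gamma_{ji}$ denotes the integral
of $g_j$ over bin $i$, then
\beq
\label{eq:bunches}
I\leq ST+\Big\langle\sum_jw_j\Big[\int\!dt\,g_j\ln Dg_j
-\sum_i\Gamma_{ji}\ln\Gamma_{ji}\Big]\Big\rangle .
\eeq
The function $g\ln Dg$ is negative below $g=1/D$ and increasing above
it. Hence the integral is at most
\[
\int_0^{\ln D}\!dt\,e^{-t}(\ln D-t)=\ln D-1+\frac1D\,.
\]
In the last term of equation~\ref{eq:bunches}, the bin which contains
$t_j$ and its successor contribute at most $1/e$ each. The $m$-th bin
after these two has $\Gamma_{ji}\leq e^{-5m}$ and contributes at most
$5m\,e^{-5m}$. The total is below $0.77$. It follows that
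$I\leq ST(\ln D+0.802)$. Since $4e^{-0.198}<3.3$, Fano's inequality
yields equation~\ref{eq:upper}.

At low flux the bound is sharp. Without stray counts a firing cell is
certainly filled, so our scheme carries at least $p\epsilon\ln(1/p)$
nats per cell, now with $\epsilon=1-\exp[-w(1-e^{-u})]$. Choose
$w=1/\ell$ and $u=\ln\ell$. Then $\epsilon/w\geq1-3/(2\ell)$ and
$p=\rho u/w=\rho\,\ell\ln\ell$. Together with equation~\ref{eq:upper}
this gives, in nats and for $\rho\to0$,
\beq
\label{eq:asym}
\frac{C}{S}=\ln\frac1\rho-\ln\ln\frac1\rho
+O\Big(\ln\ln\ln\frac1\rho\Big)\,.
\eeq
These are the leading terms for a freely switchable
source~\cite{Wang} whose slots have the length $n\Delta$ instead of
$\Delta$. The muon lifetime thus costs $\log_2n\simeq10$ bits per
muon to this order. For the $150\,\mathrm{GeV}$ benchmark our bounds
confine the capacity to $21-33\,\mathrm{bit}/\mathrm{s}$. The lower
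value agrees with the estimate from equation~18 of
reference~\cite{Lau}, and the upper one shows that coding alone cannot
gain even a factor of three there.

The loss of rate with growing $r$ cannot be avoided by any other
source of muon neutrinos. A neutrino of energy $E$ sends a muon
through a given transverse plane with a probability of at most
$n_N\sigma(E)R(E)$. With the charged current cross sections of
reference~\cite{CSMS}, this probability divided by $E$ peaks at
$10-20\,\mathrm{TeV}$ and stays below $\kappa=12\,\mathrm{J}^{-1}$.
For a neutrino power $W_\nu$, whatever its spectrum, time structure
and steering, some position in the disk therefore has
$S\leq\kappa W_\nu A_\mu/(\pi r^2)$. The code has to work at that
position. The entropy of a count with mean $S\Delta$ is largest for
the geometric distribution, so a receiver which records arrival times
with resolution $\Delta$ obeys
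\beq
\label{eq:any}
C\leq S\log_2\left[e\left(1+\frac{1}{S\Delta}\right)\right]\,.
\eeq
Our ring emits $W_\nu=0.35\,N_\mu E_0=0.84\,\mathrm{MW}$ in muon
neutrinos. At this power the $50\,\mathrm{bit}/\mathrm{s}$ of very low
frequency ({\sc vlf}) radio require $r<43\,\mathrm{km}$, and at
$r=300\,\mathrm{km}$ the limit is about
$1.2\,\mathrm{bit}/\mathrm{s}$.\footnote{Equation~\ref{eq:any} also
  shows that the fit $6.61\,S^{0.74}$ fails at very small $S$. For the
  swept beam of reference~\cite{Huber}, with
  $S=3\cdot10^{-4}\,\mathrm{s}^{-1}$ and $2^{14}$ slots per second, it
  allows only half of the quoted bit per minute.}

The price for the higher rate is the size of the ring. Its
circumference is $9.4\,\mathrm{km}$ at $1.5\,\mathrm{TeV}$, ten times
that at $150\,\mathrm{GeV}$, and it needs the cooled beam of a muon
collider. Like reference~\cite{Huber}, we assume that the straight
sections can be pointed at the patrol area. This becomes much harder
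for a large ring, and we have no design to offer. As a compromise, a
$500\,\mathrm{GeV}$ ring of $3.1\,\mathrm{km}$ and the same power
needs no spreading for $r=1\,\mathrm{km}$. Equation~\ref{eq:s0} gives
$S\geq49\,\mathrm{s}^{-1}$ for it, and hence
$330\,\mathrm{bit}/\mathrm{s}$. The demand on the proton driver falls
with $N_\mu$, and the accounting which led to $65\,\mathrm{MW}$ of
electrical power in reference~\cite{Huber} gives $28\,\mathrm{MW}$ at
$1.5\,\mathrm{TeV}$. Both figures omit the muons which decay outside
the straight sections, and they serve only for comparison.

\begin{table}[h]
\begin{tabular}{cc|c|ccc}
$E_0$ [GeV] & $r$ [km] & $S$ [$\mathrm{s}^{-1}$] & earlier & $C_-$ & $C_+$\\
\hline
150  & 0 & 2.2  & 12  & 21   & 33\\
500  & 1 & 49   & 11  & 330  & 540\\
1500 & 0 & 2150 & 12  & 6200 & 14500\\
1500 & 1 & 139  & 11  & 790  & 1350\\
1500 & 5 & 10.2 & 3.5 & 85   & 132
\end{tabular}
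\caption{\label{tab:rates} Data rates in $\mathrm{bit}/\mathrm{s}$ for
  $N_\mu E_0=2.4\,\mathrm{MW}$, $A_\mu=10^3\,\mathrm{m}^2$ and
  $L=10\,000\,\mathrm{km}$. $C_-$ is achievable, and $C_+$ is the upper
  bound at the listed muon rate $S$. The first row takes $S$ from
  reference~\cite{Huber}. The earlier values are those of the
  $150\,\mathrm{GeV}$ benchmark of references~\cite{Huber,Lau}, with
  its muon rate scaled by $v^4$ at the distance $r$ from the axis.}
\end{table}

Our results are collected in table~\ref{tab:rates}. At the antipodes,
where $L=12\,742\,\mathrm{km}$ and the additional absorption lowers
$\eta$ to $0.72$, the same formulas give
$4.3\,\mathrm{kbit}/\mathrm{s}$ on the axis. With
$r_s=1.4\,\mathrm{km}$ they give $670\,\mathrm{bit}/\mathrm{s}$ for
$r=1\,\mathrm{km}$. Equations~\ref{eq:s0} and~\ref{eq:spread} improve
at shorter distances, so these rates hold wherever the beam can be
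pointed, by day and by night. Previously, the same detector reached
$100\,\mathrm{bit}/\mathrm{s}$ in 2\% of the oceans~\cite{Huber}. At
equal beam power we thus improve on the benchmark by a factor of 500
for a vessel on the beam axis, and by a factor of 70 for a position
known to $1\,\mathrm{km}$. In both cases the link is more than ten
times faster than {\sc vlf} radio and needs no antenna near the
surface.

\end{document}
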